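\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Variable coefficient Wolff-type inequalities]{A short proof of the variable coefficient Wolff-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the variable coefficient decoupling theorem of Beltran, Hickman and Sogge, for all exponents and all signatures. After a single spatial localisation, the part of the operator belonging to any angular sector has, in suitable coordinates, its Fourier transform concentrated near a quadratic cone. A bounded number of applications of Bourgain--Demeter decoupling then gives the theorem. No induction over a class of phase functions is needed, nor any comparison with extension operators. The resulting local smoothing estimates on compact manifolds are also derived.
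\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Local smoothing estimates}

Let $M$ be a smooth closed Riemannian manifold of dimension $n\geq 2$, and suppose that $u$ solves
\begin{equation}\label{wave}
(\partial_t^2-\Delta)u=0,\qquad u(\,\cdot\,,0)=f_0,\qquad \partial_tu(\,\cdot\,,0)=f_1.
\end{equation}
For $2\leq p<\infty$, the solution at a fixed time loses at most $\bar s_p:=(n-1)(1/2-1/p)$ derivatives in $L^p$ relative to the data \cite{SSS}. Beltran, Hickman and Sogge showed that averaging in time recovers almost $1/p$ of a derivative once $p\geq\bar p_n:=\frac{2(n+1)}{n-1}$.

\begin{theorem}[\cite{BHS}]\label{wave theorem}
Let $\bar p_n\leq p<\infty$, $s\in\R$ and $\mu<-\bar s_p+1/p$. Then the solution of \eqref{wave} satisfies
\[
\Big(\int_1^2\|u(\,\cdot\,,t)\|_{L^p_{s+\mu}(M)}^p\ud t\Big)^{1/p}\lesssim \|f_0\|_{L^p_s(M)}+\|f_1\|_{L^p_{s-1}(M)}.
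\]
\end{theorem}

This is a special case of an estimate for the class of Fourier integral operators introduced in \cite{MSS}. The local form of these operators is recalled in \S\ref{section smoothing}.

\begin{theorem}[\cite{BHS}]\label{FIO theorem}
Let $Y$ and $Z$ be manifolds with $\dim Y=n$ and $\dim Z=n+1$, and let $\mathcal C$ be a canonical relation obeying the cinematic curvature condition. For $p$ and $\mu$ as above, every $\mathcal F\in I^{\mu-1/4}(Z,Y;\mathcal C)$ is bounded from $L^p_{\mathrm{comp}}(Y)$ to $L^p_{\mathrm{loc}}(Z)$.
\end{theorem}

The local smoothing problem goes back to Sogge \cite{Sogge91}. Wolff \cite{Wolff} obtained the first estimates with an essentially sharp gain, by means of a decoupling inequality for the light cone, and Bourgain and Demeter \cite{BD15,BD17} later proved such inequalities in the optimal range. The range of $p$ in Theorem~\ref{FIO theorem} cannot be enlarged when $n$ is odd \cite{BHS}. The range in Theorem~\ref{wave theorem} has since been improved by other methods; see \cite{GLMX} and the account in \cite[\S1.3]{LR}.

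Both theorems are consequences of a variable coefficient decoupling inequality, which is the main result of \cite{BHS}. This note gives a short proof of that inequality.

\subsection{Variable coefficient decoupling}

Write $\xi=(\xi',\xi_n)\in\R^{n-1}\times\R$, let
\[
S:=\{\xi\in\R^n:1/2\leq\xi_n\leq2\},
\]
and call $\omega(\xi):=\xi'/\xi_n$ the \emph{direction} of $\xi\in S$. Let $\phi(z;\xi)$ be a smooth real function on $\R^{n+1}\times(\R^n\setminus\{0\})$, homogeneous of degree $1$ in $\xi$. Fix a compact set $\Omega\subset\R^{n+1}\times S$, and assume the following at each $(z;\xi)\in\Omega$.
\begin{itemize}
\item[H1)] The $n\times(n+1)$ matrix $\partial^2_{\xi z}\phi(z;\xi)$ has rank $n$.
\item[H2)] If $G=G(z;\xi)$ is a unit vector in the kernel of this matrix, then the Hessian of $\eta\mapsto\langle\partial_z\phi(z;\eta),G\rangle$ has rank $n-1$ at $\eta=\xi$.
\end{itemize}
For a smooth amplitude $a$ supported in $\Omega$ and $\lambda\geq1$, put
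\[
T^\lambda f(z):=\int_{\R^n}e^{i\lambda\phi(z/\lambda;\xi)}a(z/\lambda;\xi)f(\xi)\ud\xi.
\]
A $\lambda^{-1/2}$-\emph{plate} with centre $\omega_\theta\in\R^{n-1}$ is a set
\[
\theta=\{\xi\in S:|\omega(\xi)-\omega_\theta|_\infty\leq\lambda^{-1/2}\}.
\]
The decoupling exponent is
\[
\alpha(p):=\begin{cases}\bar s_p/2,&2\leq p\leq\bar p_n,\\ \bar s_p-1/p,&\bar p_n\leq p\leq\infty.\end{cases}
\]

\begin{theorem}\label{main theorem}
Let $2\leq p\leq\infty$, $\varepsilon>0$ and $N\in\N$. Let $\theta$ range over a finite family of $\lambda^{-1/2}$-plates with $\lambda^{-1/2}$-separated centres, and let $f=\sum_\theta f_\theta$, where $f_\theta\in L^1(\R^n)$ vanishes outside $\theta$. Then
\begin{equation}\label{main inequality}
\|T^\lambda f\|_{L^p(\R^{n+1})}\lesssim\lambda^{\alpha(p)+\varepsilon}\Big(\sum_\theta\|T^\lambda f_\theta\|_{L^p(\R^{n+1})}^p\Big)^{1/p}+\lambda^{-N}\sum_\theta\|f_\theta\|_{1},
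\end{equation}
with the usual modification if $p=\infty$. The constant depends only on $n$, $p$, $\varepsilon$, $N$, $\phi$, $\Omega$ and bounds for $a$ and finitely many of its $z$-derivatives.
\end{theorem}

Theorem 1.4 of \cite{BHS} is the case in which $a=a_1(z)a_2(\xi)$ and the $f_\theta$ are the restrictions of $f$ to the pieces of a partition of $\supp a_2$; there $\sum_\theta\|f_\theta\|_1\lesssim\|f\|_2$. The proof in \cite{BHS} enlarges the amplitude on the right-hand side, whereas \eqref{main inequality} has the same operator on both sides.

The argument of \cite{BHS}, surveyed in \cite{BHS2}, is an induction on scales. On small balls, $T^\lambda$ is compared in both directions with an extension operator, in weighted norms. Parabolic rescaling then produces a new operator, so the induction must run over a quantitatively normalised class of phases and amplitudes, and this class must be shown to be stable. Iosevich, Liu and Xi \cite{ILX} follow the same scheme for non-homogeneous phases, but treat the small balls through Fourier supports; see also \cite[\S7]{HI}. The closest work to the present one is that of Gao, Gao and Miao \cite{GGM}, again for non-homogeneous phases. They localise by a small power of the scale, note that the Fourier transform is then concentrated near a quadric, and use the method of Pramanik and Seeger \cite{PS}. Their proof relies on a normal form for the phase and on an induction over a scale-dependent class of asymptotically flat phases.

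The proof below borrows from all of these. The coordinates of \S\ref{section coordinates} are essentially those used for parabolic rescaling in \cite{BHS}. The use of Fourier supports is as in \cite{ILX,HI,GGM}. Paying a small power of $\lambda$ at the outset and then iterating boundedly many times is the device of \cite{PS}, in the form found in \cite[\S8]{BD15} and \cite{GO}. What is added here is the observation that \emph{one} spatial cut-off serves at \emph{every} angular scale, so that each step can be carried out on the original operator. This removes the class of phases, its normalisation, the rescaling of operators, the approximation by extension operators and the weights.

\section{A proof of the variable coefficient decoupling inequality}

\subsection{Outline of the argument}

The only non-elementary ingredient is constant coefficient decoupling for quadratic cones. Cubes are parallel to the axes, and $3\sigma$ denotes the closed cube concentric with $\sigma$ and three times as wide. For a real quadratic form $Q$ on $\R^{n-1}$, let
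\[
\Gamma_Q(\sigma):=\{\rho\,(v,1,Q(v)):1/2\leq\rho\leq2,\ v\in3\sigma\}\subset\R^{n+1}.
\]
The Fourier transform is $\hat F(\zeta)=\int e^{-i\langle w,\zeta\rangle}F(w)\ud w$.

\begin{theorem}[\cite{BD15,BD17,GO}]\label{cone theorem}
Let $2\leq p<\infty$, $\varepsilon>0$, $A\geq1$ and $K\in\N$. Suppose that the eigenvalues of $Q$ have moduli in $[1/A,A]$, and divide a unit cube contained in $B(0,A)\subset\R^{n-1}$ into cubes $\sigma$ of side $1/K$. If each $F_\sigma\in L^p(\R^{n+1})$ has Fourier support within distance $AK^{-2}$ of $\Gamma_Q(\sigma)$, then
\begin{equation}\label{cone inequality}
\Big\|\sum_\sigma F_\sigma\Big\|_p\leq C_{n,p,\varepsilon,A}\,K^{2\alpha(p)+\varepsilon}\Big(\sum_\sigma\|F_\sigma\|_p^p\Big)^{1/p}.
\end{equation}
\end{theorem}

This is the quadratic case of the constant coefficient result taken as known in \cite{BHS}. For completeness, it is deduced from the Bourgain--Demeter theorem for paraboloids in \S\ref{section cone}. Note that \eqref{cone inequality} persists if the same invertible linear map is applied to all the Fourier supports.

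It is convenient to work at unit spatial scale, with
\[
Tf(z):=T^\lambda f(\lambda z)=\int_{\R^n}e^{i\lambda\phi(z;\xi)}a(z;\xi)f(\xi)\ud\xi.
\]
As $z$ ranges over a ball of radius $r$, the frequency $\lambda\partial_z\phi(z;\xi)$ moves by $O(\lambda r)$. If $\xi$ is confined to a sector of aperture $\delta$, then a change of the $z$ variables reduces this to $O(\lambda\delta^2r)$. To split the sector into sectors of aperture $\delta/K$ by Theorem~\ref{cone theorem}, the frequencies need only be known to within $\lambda\delta^2K^{-2}$. The factor $\lambda\delta^2$ is common to both quantities, so the choice $r=K^{-3}$ works regardless of $\delta$. The parameter $K$ will be a small power of $\lambda$.

In \S\S\ref{section coordinates}--\ref{section iteration}, implicit constants may depend on the data listed in Theorem~\ref{main theorem} and on orders of differentiation. They never depend on $\lambda$, $K$, $\delta$ or the choice of a point in $\Omega$.

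\subsection{Coordinates adapted to a sector}\label{section coordinates}

Fix $(z_0;\xi_0)\in\Omega$, and set $\nu:=\omega(\xi_0)$ and $G:=G(z_0;\xi_0)$. Introduce new variables $w=(y,t)\in\R^n\times\R$ by
\[
w=\kappa(z):=\big(\partial_\xi\phi(z;\xi_0),\langle z,G\rangle\big),\qquad w_0:=\kappa(z_0).
\]
By H1), the differential $\mathrm d\kappa(z_0)$ is invertible and sends $G$ to $e_{n+1}$. Since $\Omega$ is compact, the inverse function theorem applies uniformly. Thus there are $c,c'\gtrsim1$ such that $\kappa$ maps an open set containing $B(z_0,c')$ diffeomorphically onto $B(w_0,c)$, and on these sets every derivative of $\kappa$ and of $\kappa^{-1}$ is $O(1)$. Define $R$ and $P$ by
\begin{equation}\label{R and P}
\phi(\kappa^{-1}(w);\xi)=\langle y,\xi\rangle+R(w;\xi),\qquad P(\xi):=(\xi,0)+\partial_wR(w_0;\xi),
\end{equation}
so that $P(\xi)$ is the $w$-gradient of the phase at $w_0$. For $0<\delta\leq1$, let
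\[
L_\delta(\zeta',\zeta_n,\zeta_{n+1}):=\big(\delta^{-1}(\zeta'-\zeta_n\nu),\ \zeta_n,\ \delta^{-2}\zeta_{n+1}\big).
\]
This is an invertible linear map of $\R^{n+1}$ of norm $O(\delta^{-2})$.

\begin{lemma}\label{Taylor lemma}
There is a quadratic form $Q$, depending on $(z_0;\xi_0)$ and with eigenvalues of modulus comparable to $1$, for which the following holds. If $\xi=\rho\,(\nu+\delta v,1)$ with $0<\delta\leq 1$, $1/2\leq\rho\leq2$ and $|v|_\infty\leq3$, then
\begin{gather}
|\partial_w^\gamma R(w;\xi)|\lesssim\delta^2\qquad\text{for all $w\in B(w_0,c)$ and all $\gamma$},\label{R small}\\
L_\delta P(\xi)=\rho\,(v,1,Q(v))+O(\delta).\label{near cone}
\end{gather}
\end{lemma}

\begin{proof}
The function $R$ is homogeneous of degree $1$ in $\xi$. The definition of $y$ gives $\partial_\xi R(w;\nu,1)=0$ for every $w$, and so $R(w;\nu,1)=0$ by Euler's identity. Differentiating in $w$ shows that $\partial_w^\gamma R(w;\,\cdot\,)$ and its gradient also vanish at $(\nu,1)$. Taylor's theorem now gives \eqref{R small}.

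Since $\mathrm d\kappa(z_0)G=e_{n+1}$, the last component of $P$ is
\[
h(\xi):=\partial_tR(w_0;\xi)=\langle\partial_z\phi(z_0;\xi),G\rangle.
\]
By H2) and homogeneity, the Hessian of $h$ at $(\nu,1)$ has rank $n-1$ and annihilates $(\nu,1)$. This vector is transverse to $\{\xi_n=0\}$, so the form
\[
Q(v):=\tfrac12\langle\partial^2_{\xi'\xi'}h(\nu,1)v,v\rangle
\]
is non-degenerate. Up to sign, $Q$ depends continuously on $(z_0;\xi_0)\in\Omega$, and the eigenvalue bounds follow by compactness. As $h$ and its gradient vanish at $(\nu,1)$, Taylor's theorem and \eqref{R small} give
\[
P(\xi)=\big(\xi+O(\delta^2),\ \rho\,\delta^2Q(v)+O(\delta^3)\big).
\]
Applying $L_\delta$ yields \eqref{near cone}.
\end{proof}

\subsection{Decoupling a single sector}\label{section step}

Fix a non-negative $\chi_0\in C_c^\infty(\R^{n+1})$ whose integer translates sum to $1$.

\begin{proposition}\label{step}
Let $2\leq p<\infty$, $\varepsilon>0$ and $J,K\in\N$, and suppose that
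\begin{equation}\label{range}
K^3\lambda^{-1/2}\leq\delta\leq K^{-2}.
\end{equation}
Let $\chi(z)=\chi_0(K^3z-k)$ for some $k\in\Z^{n+1}$. Divide a cube $\tau\subset\R^{n-1}$ of side $\delta$ into cubes $\sigma$ of side $\delta/K$, and let $f_\sigma\in L^1$ vanish outside $S_\sigma:=\{\xi\in S:\omega(\xi)\in3\sigma\}$. Then
\[
\Big\|\sum_\sigma\chi Tf_\sigma\Big\|_p\lesssim_J K^{2\alpha(p)+\varepsilon}\Big[\Big(\sum_\sigma\|\chi Tf_\sigma\|_p^p\Big)^{1/p}+K^{-J}\sum_\sigma\|f_\sigma\|_1\Big].
\]
\end{proposition}

\begin{proof}
For bounded $K$ this follows from the triangle inequality, so let $K$ be large. One may assume that there is a point $(z_0;\xi_0)\in\Omega$ with $z_0\in\supp\chi$ and $\omega(\xi_0)\in3\tau$, since otherwise the left-hand side vanishes. Use the coordinates of \S\ref{section coordinates} at this point. Then Lemma~\ref{Taylor lemma} applies to every $\xi\in\bigcup_\sigma S_\sigma$. Moreover, $\supp\chi\subset B(z_0,c')$, and $|w-w_0|\lesssim K^{-3}$ on $\kappa(\supp\chi)$.

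Let $F_\sigma:=(\chi Tf_\sigma)\circ\kappa^{-1}$, extended by zero outside $B(w_0,c)$. The Jacobian of $\kappa$ has modulus comparable to $1$, so it suffices to prove the inequality with $F_\sigma$ in place of $\chi Tf_\sigma$. By \eqref{R and P},
\begin{equation}\label{F sigma}
F_\sigma(w)=\int e^{i\lambda\langle w,P(\xi)\rangle}b_\xi(w)f_\sigma(\xi)\ud\xi,
\end{equation}
where
\begin{align*}
b_\xi(w)&:=e^{i\lambda E(w;\xi)}\chi(\kappa^{-1}(w))\,a(\kappa^{-1}(w);\xi),\\
E(w;\xi)&:=R(w;\xi)-\langle w,\partial_wR(w_0;\xi)\rangle.
\end{align*}

The first task is to show that $b_\xi$ varies slowly. Put $\Lambda:=\lambda\delta^2K^{-3}$, so that $\Lambda\geq K^3$ by \eqref{range}. Since $\partial_wE(w_0;\xi)=0$, it follows from \eqref{R small} and the mean value theorem that on $\supp b_\xi$ one has
\[
|\lambda\partial_wE|\lesssim\lambda\delta^2K^{-3}=\Lambda,\qquad
|\lambda\partial_w^\gamma E|\lesssim\lambda\delta^2=K^3\Lambda\leq\Lambda^{|\gamma|}\quad\text{for }|\gamma|\geq2.
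\]
The derivatives of order $|\gamma|$ of the other two factors in $b_\xi$ are $O(K^{3|\gamma|})$. Hence $|\partial^\gamma b_\xi|\lesssim\Lambda^{|\gamma|}$ by the chain and product rules. As $\supp b_\xi$ has measure $O(1)$,
\begin{equation}\label{b slow}
\|\partial^\gamma b_\xi\|_p\lesssim\Lambda^{|\gamma|}\qquad\text{for all }\gamma.
\end{equation}

Next, $b_\xi$ is truncated to frequencies at most $K\Lambda$. Fix a Schwartz function $\eta$ on $\R^{n+1}$ such that $\hat\eta$ is supported in $B(0,1)$ and equals $1$ near the origin, and let
\[
\tilde b_\xi(w):=\int b_\xi\Big(w-\frac{x}{K\Lambda}\Big)\eta(x)\ud x.
\]
The function $\eta$ has integral $1$, and its moments of positive order vanish. Taylor's formula with integral remainder, Minkowski's inequality and \eqref{b slow} therefore give
\[
\|b_\xi-\tilde b_\xi\|_p\lesssim(K\Lambda)^{-J}\max_{|\gamma|=J}\|\partial^\gamma b_\xi\|_p\lesssim K^{-J}.
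\]
Define $\tilde F_\sigma$ by \eqref{F sigma} with $\tilde b_\xi$ in place of $b_\xi$. Then
\begin{equation}\label{truncation}
\|F_\sigma-\tilde F_\sigma\|_p\lesssim K^{-J}\|f_\sigma\|_1.
\end{equation}

The Fourier support of $\tilde F_\sigma$ lies within distance $K\Lambda=\lambda\delta^2K^{-2}$ of $\lambda P(S_\sigma)$. By \eqref{near cone} and the bound $\|L_\delta\|\lesssim\delta^{-2}$, its image under $\lambda^{-1}L_\delta$ lies within distance $O(K^{-2}+\delta)=O(K^{-2})$ of $\Gamma_Q(\delta^{-1}(\sigma-\nu))$. The cubes $\delta^{-1}(\sigma-\nu)$ have side $1/K$ and tile a unit cube in $[-3,3]^{n-1}$. Theorem~\ref{cone theorem} thus applies with $A=O(1)$, and
\[
\Big\|\sum_\sigma\tilde F_\sigma\Big\|_p\lesssim K^{2\alpha(p)+\varepsilon}\Big(\sum_\sigma\|\tilde F_\sigma\|_p^p\Big)^{1/p}.
\]
Using \eqref{truncation} on both sides completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main theorem}}\label{section iteration}

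Discard the plates which miss the $\xi$-projection of $\Omega$. The remaining centres lie in a bounded set, so there are $O(\lambda^{(n-1)/2})$ of them. Since $\alpha(\infty)=(n-1)/2$, the triangle inequality settles the case $p=\infty$.

Let $p<\infty$ and, as one may, $\varepsilon\leq1$. Put
\[
m:=\lceil7n/\varepsilon\rceil,\qquad K:=\lfloor\lambda^{1/(2m)}\rfloor,\qquad\text{so that}\quad K^m\leq\lambda^{1/2}\leq(2K)^m.
\]
Let $\mathcal Q_j$ be the standard grid of half-open cubes of side $K^{-j}$ in $\R^{n-1}$. Fix $\chi$ as in Proposition~\ref{step}, and write
\[
f_\tau:=\sum_{\theta:\,\omega_\theta\in\tau}f_\theta,\qquad
D_j:=\Big(\sum_{\tau\in\mathcal Q_j}\|\chi Tf_\tau\|_p^p\Big)^{1/p},\qquad
\Sigma:=\sum_\theta\|f_\theta\|_1.
\]
If $2\leq j\leq m-3$, then $\delta=K^{-j}$ satisfies \eqref{range}. Each $\sigma\in\mathcal Q_{j+1}$ has side at least $\lambda^{-1/2}$, so $f_\sigma$ vanishes outside $S_\sigma$. Apply Proposition~\ref{step} to each $\tau\in\mathcal Q_j$ and take the $\ell^p$ norm in $\tau$ to obtain
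\[
D_j\lesssim K^{2\alpha(p)+\varepsilon}\big(D_{j+1}+K^{-J}\Sigma\big).
\]
There are fewer than $m$ of these inequalities, and $m$ does not depend on $\lambda$. Combining them gives
\[
D_2\lesssim\lambda^{\alpha(p)+\varepsilon/2}\big(D_{m-2}+K^{-J}\Sigma\big).
\]

Only $O(K^{2(n-1)})$ cubes of $\mathcal Q_2$ contain a centre $\omega_\theta$, and each cube of $\mathcal Q_{m-2}$ contains $O(K^{2(n-1)})$ centres. Since $0\leq\chi\leq1$, the triangle and H\"older inequalities give
\[
\|\chi Tf\|_p\lesssim K^{2(n-1)}D_2,\qquad D_{m-2}\lesssim K^{2(n-1)}\Big(\sum_\theta\|Tf_\theta\|_p^p\Big)^{1/p}.
\]
Finally, $Tf$ is a sum of $O(K^{3(n+1)})$ functions of the form $\chi Tf$. The product of these three losses is $O(K^{7n})=O(\lambda^{\varepsilon/2})$, whence
\begin{equation}\label{unit scale}
\|Tf\|_p\lesssim\lambda^{\alpha(p)+\varepsilon}\Big[\Big(\sum_\theta\|Tf_\theta\|_p^p\Big)^{1/p}+\lambda^{-J/(2m)}\Sigma\Big].
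\end{equation}
Passing from $T$ to $T^\lambda$ multiplies the $L^p$ norms by $\lambda^{(n+1)/p}$. Taking $J$ sufficiently large gives \eqref{main inequality}.\qed

\subsection{From paraboloids to quadratic cones}\label{section cone}

This subsection records the standard derivation of Theorem~\ref{cone theorem}, following \cite{PS}, \cite[\S8]{BD15} and \cite[\S3]{GO}. It involves no variable coefficients.

Consider a paraboloid $\{(v,\sum_j\pm v_j^2):|v|_\infty\leq1/2\}\subset\R^n$, and cover its $d$-neighbourhood by boundedly overlapping boxes $\vartheta$ of size comparable to $d^{1/2}\times\dots\times d^{1/2}\times d$. Let $F$ have Fourier support in this neighbourhood, and let $F_\vartheta$ be its Fourier restriction to $\vartheta$. Bourgain and Demeter proved that
\[
\|F\|_p\lesssim_\varepsilon d^{-\alpha(p)-\varepsilon}\Big(\sum_\vartheta\|F_\vartheta\|_p^p\Big)^{1/p},\qquad2\leq p<\infty;
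\]
see \cite[Theorem 1.1]{BD17}, and \cite[\S2]{BD17} for the range $p\leq\bar p_n$. This has the following consequence.
\begin{itemize}
\item[(P)] For $Q$ and $\sigma$ as in Theorem~\ref{cone theorem}, the inequality \eqref{cone inequality} holds for functions $F_\sigma\in L^p(\R^n)$ with Fourier support within distance $AK^{-2}$ of $\{(v,Q(v)):v\in3\sigma\}$.
\end{itemize}
Indeed, a linear map which has norm $O_A(1)$, as does its inverse, carries these caps into one of the above paraboloids. Take $d$ to be a large multiple of $K^{-2}$. Each Fourier support then meets $O_A(1)$ boxes, and the $\sigma$ can be sorted into $O_A(1)$ families so that no box meets two supports from the same family. Fourier restriction to a box is bounded on $L^p$, uniformly in the box, and (P) follows.

\begin{proof}[Proof of Theorem~\ref{cone theorem}]
Let $m:=\lceil2(n+1)/\varepsilon\rceil$ and $H:=\lfloor K^{1/m}\rfloor$. One may assume $H\geq2$, as $K$ is otherwise bounded. A smooth partition of unity in the frequency variable $\zeta_n$ at scale $H^{-2}$ consists of uniformly bounded $L^p$ multipliers. At the cost of a factor $O(H^2)$, one may therefore suppose that all the Fourier supports lie in a slab $\zeta_n=\rho_0+O(H^{-2})$ with $1/2\leq\rho_0\leq2$.

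For a cube $\tau$, let $F^\tau$ be the sum of those $F_\sigma$ for which the centre of $\sigma$ lies in $\tau$. Let $\tau$ be a half-open grid cube of side $\delta=H^{-j}$, where $0\leq j\leq m-2$, with centre $\nu=O(1)$. The linear map
\[
\pi(\zeta):=\rho_0^{-1}\Big(\frac{\zeta'-\zeta_n\nu}{\delta},\ \frac{\zeta_{n+1}-\langle\nabla Q(\nu),\zeta'\rangle+Q(\nu)\zeta_n}{\delta^2}\Big)
\]
has norm $O(\delta^{-2})$ and sends $\rho\,(v,1,Q(v))$ to $(\rho/\rho_0)(u,Q(u))$, where $u=(v-\nu)/\delta$. Let $\tau'\subset\tau$ be a grid cube of side $\delta/H\geq2/K$, and note that $3\sigma\subset3\tau'$ whenever the centre of $\sigma$ lies in $\tau'$. Since $\rho/\rho_0=1+O(H^{-2})$ in the slab and $\delta^{-2}K^{-2}\leq H^{-2}$, the map $\pi$ takes the Fourier support of $F^{\tau'}$ into the $O(H^{-2})$-neighbourhood of
\[
\{(u,Q(u)):u\in\delta^{-1}(3\tau'-\nu)\}.
\]
Take $(\pi(\zeta),\zeta_n)$ as frequency coordinates, apply (P) with the last spatial variable fixed, and integrate in that variable. This gives
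\[
\|F^\tau\|_p\lesssim H^{2\alpha(p)+\varepsilon/2}\Big(\sum_{\tau'\subset\tau}\|F^{\tau'}\|_p^p\Big)^{1/p}.
\]
Iterate over $j=0,\dots,m-2$, starting from $O(1)$ unit cubes. Each of the final cubes contains $O(H^{n-1})$ centres, which are separated by the triangle inequality. The total constant is $O(H^{n+1}K^{2\alpha(p)+\varepsilon/2})=O(K^{2\alpha(p)+\varepsilon})$.
\end{proof}

\section{Proof of the local smoothing estimates}\label{section smoothing}

The passage from decoupling to local smoothing is due to Wolff \cite{Wolff}. The version here follows \cite[\S3]{BHS}, with a kernel estimate from \cite{SSS}.

By \cite{MSS} (see also \cite[Chapters 6 and 8]{Sogge17}), an operator as in Theorem~\ref{FIO theorem} is locally, modulo a smoothing operator, a finite sum of operators which in suitable coordinates take the form
\[
\mathcal Fg(z)=\int_{\R^n}e^{i\phi(z;\xi)}b(z;\xi)\hat g(\xi)\ud\xi.
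\]
Here $b$ is a symbol of order $\mu$ supported in a set $Z_0\times\{|\xi'|\leq c_0\xi_n\}$ with $Z_0$ compact, and $\phi$ satisfies H1) and H2) on this set for $\xi\neq0$. It is enough to prove $\|\mathcal Fg\|_p\lesssim\|g\|_p$ for smooth $g$ supported in a fixed compact set. For such $g$ one has $\|\hat g\|_\infty\lesssim\|g\|_p$, which disposes of bounded frequencies.

Choose $\beta\in C_c^\infty((1/2,2))$ with $\sum_{k\in\Z}\beta(2^{-k}r)=1$ for $r>0$. For $\lambda=2^k\geq1$, define $\mathcal F^\lambda$ by inserting the factor $\beta(\xi_n/\lambda)$ in the integral. Let $T$ be the operator of \S2 with amplitude
\[
a_\lambda(z;\xi):=\lambda^{-\mu}b(z;\lambda\xi)\beta(\xi_n).
\]
These amplitudes are bounded in $C^\infty$ and supported in a fixed compact set $\Omega$ on which H1) and H2) hold. Take a non-negative $\psi\in C_c^\infty((-1,1)^{n-1})$ whose integer translates sum to $1$. For each plate $\theta$ with centre in $\lambda^{-1/2}\Z^{n-1}$ which meets the $\xi$-projection of $\Omega$, put
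\[
f_\theta(\xi):=\mathbf 1_S(\xi)\,\psi\big(\lambda^{1/2}(\omega(\xi)-\omega_\theta)\big)\,\lambda^n\hat g(\lambda\xi).
\]
Then $\mathcal F^\lambda g=\lambda^\mu\sum_\theta Tf_\theta$ and $\sum_\theta\|f_\theta\|_1\lesssim\lambda^n\|g\|_p$. The next lemma needs no support condition on $g$.

\begin{lemma}\label{recoupling}
For $2\leq p\leq\infty$ one has $\big(\sum_\theta\|Tf_\theta\|_p^p\big)^{1/p}\lesssim\|g\|_p$.
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem, only $p=2$ and $p=\infty$ need be considered. H\"ormander's theorem \cite{Hormander} bounds an oscillatory integral operator on $L^2(\R^n)$ with non-singular mixed Hessian by $O(\lambda^{-n/2})$. By H1), it applies to $T$ after a partition of unity, with one $z$ variable held fixed. Hence, by Plancherel's theorem,
\[
\sum_\theta\|Tf_\theta\|_2^2\lesssim\lambda^{-n}\sum_\theta\|f_\theta\|_2^2\lesssim\|g\|_2^2.
\]

For $p=\infty$, substitute $\xi=B\eta:=(\eta_n\omega_\theta+\lambda^{-1/2}\eta',\eta_n)$. The kernel of $g\mapsto Tf_\theta$ becomes
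\[
k_\theta(z,x)=|\det(\lambda B)|\int e^{i\lambda(\phi(z;B\eta)-\langle x,B\eta\rangle)}a_\lambda(z;B\eta)\,\psi(\eta'/\eta_n)\ud\eta.
\]
With $y:=\partial_\xi\phi(z;\omega_\theta,1)$, homogeneity and Taylor's formula give
\[
\lambda\phi(z;B\eta)=\lambda\langle y,B\eta\rangle+\int_0^1(1-r)\big\langle\partial^2_{\xi'\xi'}\phi\big(z;B(r\eta',\eta_n)\big)\eta',\eta'\big\rangle\ud r.
\]
The integration in $\eta$ is over a bounded set, on which the last term and the amplitude have uniformly bounded derivatives of each order. Integration by parts yields
\[
|k_\theta(z,x)|\lesssim|\det(\lambda B)|\,\big(1+|\lambda B^{\top}(x-y)|\big)^{-n-1},
\]
and so $\int|k_\theta(z,x)|\ud x\lesssim1$ uniformly in $z$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FIO theorem}]
Combine Lemma~\ref{recoupling} with \eqref{unit scale}, taking $J\geq2mn$, to obtain
\[
\|\mathcal F^\lambda g\|_p\lesssim\lambda^{\mu+\alpha(p)+\varepsilon}\|g\|_p.
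\]
For $p\geq\bar p_n$ the hypothesis on $\mu$ reads $\mu+\alpha(p)<0$. If $\varepsilon$ is small, these bounds can be summed over dyadic $\lambda\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wave theorem}]
Let $D:=(1-\Delta)^{1/2}$, so that $\|f\|_{L^p_s(M)}$ is comparable to $\|D^sf\|_{L^p(M)}$. Then
\[
D^{s+\mu}u=D^\mu\cos(t\sqrt{-\Delta})\,[D^sf_0]+D^{\mu+1}\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,[D^{s-1}f_1].
\]
The operators acting on the bracketed functions are sums of Fourier integral operators of class $I^{\mu-1/4}$ from $M$ to $M\times\R$, whose canonical relations obey the cinematic curvature condition \cite[Chapters 4 and 8]{Sogge17}. Theorem~\ref{FIO theorem} applies to each of them.
\end{proof}

\end{document}
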